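\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{claim}{Claim}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\Trace}{Trace}

\title{A Short Proof of the Forbidden Intersection Theorem\\ for Invertible Linear Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of linear maps is \emph{$(t-1)$-intersection-free} if no difference of two of its members has a kernel of dimension exactly $t-1$. Ellis, Kindler and Lifshitz determined the largest such families in $\GL(\F_q^n)$, for every prime power $q$ and all $n\geq n_0(t)$. We give a short, self-contained proof of their theorem, including the case of equality and the uniformity in $q$. The earlier proofs rest on hypercontractive inequalities for spaces of matrices. Ours is a density increment argument that needs only linear algebra, Parseval's identity and H\"older's inequality. Its starting point is an $\ell^1$ bound on the Fourier coefficients of a given rank, which holds without any pseudorandomness hypothesis.
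\end{abstract}

\section{Introduction}

How large can a family of objects be, if the way in which two of them may intersect is restricted? The model answer is the theorem of Erd\H{o}s, Ko and Rado \cite{ekr}: when $n$ is large, a largest family of $k$-subsets of an $n$-set, any two sharing at least $t$ points, consists of all the $k$-sets through $t$ given points. The Erd\H{o}s--S\'os problem weakens the hypothesis by excluding only the intersection size $t-1$. Frankl and F\"uredi \cite{ff} showed that the answer is unchanged if $k\geq 2t$ and $n$ is large.

This paper concerns the corresponding question for linear maps. Call a family $\f$ of linear maps \emph{$(t-1)$-intersection-free} if $\dim\ker(\sigma_1-\sigma_2)\neq t-1$ for all $\sigma_1,\sigma_2\in\f$. For $n\times n$ matrices, this says that no difference has rank $n-t+1$. Our purpose is to give a simple proof of the following theorem of Ellis, Kindler and Lifshitz \cite{ekl}.

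\begin{theorem}\label{thm:main}
Let $t\geq 1$, and let $n$ be sufficiently large in terms of $t$ alone. Let $V$ be an $n$-dimensional vector space over any finite field $\F_q$. Then every $(t-1)$-intersection-free family $\f\subset\GL(V)$ satisfies
$$|\f|\leq\prod_{i=1}^{n-t}(q^n-q^{i+t-1}).$$
In the case of equality, either the members of $\f$ all agree on some $t$-dimensional subspace of $V$, or their duals all agree on some $t$-dimensional subspace of $V^*$.
\end{theorem}

The proof in \cite{ekl} goes through a junta approximation theorem. That in turn needs a regularity lemma, a passage from a weak notion of pseudorandomness to a strong one, a hypercontractive inequality, and a procedure for aligning two different restrictions of $\f$. Independently, Ernst and Schmidt \cite{es} used the representation theory of $\GL(V)$ to prove the same bound when all the kernels have dimension at least $t$. More recently, Kelman, Lindzey and Sheinfeld \cite{kls} proved Theorem~\ref{thm:main} for all $n\geq Ct$, with $C$ an absolute constant. They replace the regularity lemma by an induction on pairs of families. They still upgrade one notion of pseudorandomness to another, and they rely on the global hypercontractivity theorem of Evra, Kindler and Lifshitz \cite{evra}, which builds on \cite{bonami}.

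The proof below uses none of these results. We do not recover the linear range of \cite{kls}, or the general junta approximation theorem of \cite{ekl}. As in \cite{kls}, the exact result is deduced from a stability theorem in the space of all matrices. A \emph{$t$-star} is the set of all $n\times n$ matrices with a prescribed restriction to a given $t$-dimensional subspace of $\F_q^n$, or the set of transposes of these matrices. It has $q^{n(n-t)}$ elements.

\begin{theorem}\label{thm:stability}
Let $t\geq1$, let $n$ be sufficiently large in terms of $t$ alone, and let $\f$ be a $(t-1)$-intersection-free family of $n\times n$ matrices over $\F_q$, with $|\f|\geq q^{n(n-t)-\sqrt n}$. Then there is a $t$-star $\C$ such that $|\f\setminus\C|\leq q^{-n}|\C|$.
\end{theorem}

Here is an outline, in which $N=q^n$ and factors of $N^{o(1)}$ are ignored. Let $\phi$ be the indicator function of $\f$, scaled to have mean $1$. The forbidden intersection forces $\sum_{\rank X=d}|\hat\phi(X)|^2\geq N^d$ for some small $d\geq1$. On the other hand, a simple count shows that $\sum_{\rank X=d}|\hat\phi(X)|\leq N^d$ for \emph{every} family that is not too small. So about $N^d$ coefficients have modulus about $1$. A sunflower-type argument places that many of them in a single subspace of a special form, and it follows that fixing at most $d$ rows and columns in total multiplies the measure of $\f$ by $N^d$. This is the largest gain possible, so we can simply repeat the step until we arrive at a $t$-star. The $\ell^1$ bound also gives a mixing lemma for parallel stars, which finishes the proofs of both theorems.

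Several ingredients are borrowed. From \cite{ekl} we take the Fourier expansion graded by rank, the spectral argument of Lemma~\ref{lem:spectral}, the idea of bounding high moments through the row and column spaces of a vanishing sum, the passage to a quotient in Lemma~\ref{lem:mixing}, and the shape of the final deduction. Lemma~\ref{lem:energy} is the standard fact that large Fourier coefficients have many additive relations; see Shkredov \cite{shkredov}. For indicator functions, the statement of Proposition~\ref{prop:increment} also follows from the much more general level-$d$ inequality of \cite{evra}. Our proof of it selects a spread subfamily as in \cite{alwz,kz}, and ends with the $L^2$ density increment of Heath-Brown \cite{hb} and Szemer\'edi \cite{sz}. What we add is the $\ell^1$ bound, the elementary proof of Proposition~\ref{prop:increment} that it allows, and the short route from these to Theorem~\ref{thm:main}.

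\subsection*{Notation and conventions}

We fix $t$, and always assume that $n$ is large in terms of $t$. Let $k$ be the least even integer with $k\geq\sqrt n$, and put
$$N=q^n,\qquad Q=q^k.$$
We write $x\lesssim y$, or $y\gtrsim x$, if $x\leq Q^Cy$ for a constant $C$ depending only on $t$. When this notation appears in a hypothesis, the constant in the conclusion and the threshold for $n$ may depend on the constant in the hypothesis. Bounded factors and bounded powers of $q$ are absorbed by the notation. For fixed $C$ we have $Q^C<N^{1/2}$ as soon as $Ck<n/2$. This condition does not involve $q$, which is why our threshold for $n$ does not.

Let $\M(\ell,m)$ be the space of $\ell\times m$ matrices over $\F_q$. In Sections~\ref{sec:fourier} and~\ref{sec:spectral} we assume that $n-t\leq\ell,m\leq n$. The column and row spaces of $X$ are written $\col X\leq\F_q^\ell$ and $\row X\leq\F_q^m$. The \emph{measure} of a family $\f$ in a set $\C$ is $|\f\cap\C|/|\C|$.

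\begin{defn}
For subspaces $U\leq\F_q^\ell$ and $R\leq\F_q^m$ of dimensions $a$ and $b$, let
$$L(U,R)=\{A\in\M(\ell,m):\ U\leq\ker A^\top,\ R\leq\ker A\}.$$
A coset of $L(U,R)$ is a \emph{cell} of \emph{type} $(a,b)$ and \emph{order} $a+b$. Two cosets of the same $L(U,R)$ are \emph{parallel}.
\end{defn}

In suitable bases, a cell of type $(a,b)$ consists of the matrices whose first $a$ rows and first $b$ columns are prescribed. Deleting these rows and columns identifies the cell with $\M(\ell-a,m-b)$ and preserves the rank of every difference. A cell of type $(a',b')$ in the smaller space corresponds to a cell of type $(a+a',b+b')$ in the original one. The $t$-stars are the cells of types $(0,t)$ and $(t,0)$ in $\M(n,n)$.

\begin{defn}
A function $\phi$ on $\M(\ell,m)$ is \emph{admissible} if $0\leq\phi\leq N^{t+1}$ and $\E[\phi]=1$.
\end{defn}

Here $\E$ is the uniform average. We view admissible functions as probability densities with respect to the uniform measure.

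\section{Fourier analytic estimates}\label{sec:fourier}

Fix a nontrivial additive character $e$ of $\F_q$. The characters of $\M(\ell,m)$ are the functions $\chi_X(A)=e(\Trace(X^\top A))$, for $X\in\M(\ell,m)$, and we write $\hat f(X)=\E[f\overline{\chi_X}]$. For matrices of compatible sizes,
\begin{equation}\label{eq:adjoint}
\chi_X(P_1^\top BP_2)=\chi_{P_1XP_2^\top}(B).
\end{equation}
If $\phi$ is admissible, then
\begin{equation}\label{eq:basic}
|\hat\phi(X)|\leq1\ \text{ for all }X,\qquad \sum_X|\hat\phi(X)|^2=\E[\phi^2]\leq\max\phi.
\end{equation}
For $S\subset\M(\ell,m)$, let $T(S)$ be the number of tuples $(X_1,\ldots,X_k)\in S^k$ such that
\begin{equation}\label{eq:relation}
\sum_{i=1}^k(-1)^iX_i=0.
\end{equation}

\begin{lem}\label{lem:energy}
If $\phi$ is admissible and $S\subset\M(\ell,m)$, then $\sum_{X\in S}|\hat\phi(X)|\leq Q^{t+1}\,T(S)^{1/k}$.
\end{lem}

\begin{proof}
Write $\hat\phi(X)=c_X|\hat\phi(X)|$ with $|c_X|=1$, and let $g=\sum_{X\in S}c_X\chi_X$. Expanding $|g|^k=(g\bar g)^{k/2}$ gives $\E[|g|^k]\leq T(S)$. By H\"older's inequality for the probability measure with density $\phi$,
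$$\sum_{X\in S}|\hat\phi(X)|=\E[\phi\bar g]\leq\E[\phi|g|^k]^{1/k}\leq\big(N^{t+1}T(S)\big)^{1/k}.$$
Finally, $N^{1/k}\leq Q$.
\end{proof}

Our first application is the $\ell^1$ bound.

\begin{lem}\label{lem:l1}
If $\phi$ is admissible and $1\leq d\leq t+1$, then
$$\sum_{\rank X=d}|\hat\phi(X)|\leq Q^{t+1+d^2}N^d\lesssim N^d.$$
\end{lem}

\begin{proof}
Let $S$ be the set of all matrices of rank $d$, and let $s=kd$. Given a solution of \eqref{eq:relation} in $S$, factor $(-1)^iX_i=Y_iZ_i$, where $Y_i$ is $\ell\times d$ and $Z_i$ is $d\times m$. Place the $Y_i$ side by side to form an $\ell\times s$ matrix $Y$, and stack the $Z_i$ to form an $s\times m$ matrix $Z$. Then $YZ=0$, and the pair $(Y,Z)$ determines the solution.

There are at most $q^{s^2}$ possibilities for the subspace $K=\ker Y$ of $\F_q^s$. Given $K$, there are at most $N^{s-\dim K}$ possibilities for $Y$, and at most $N^{\dim K}$ for $Z$, whose columns lie in $K$. Hence $T(S)\leq q^{s^2}N^s=(Q^{d^2}N^d)^k$. Now apply Lemma~\ref{lem:energy}.
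\end{proof}

Since $|\hat\phi|\leq1$, the same bound holds for the sum of the squares. The next result shows that it can be attained by the sum of the squares only if $\phi$ concentrates on a cell.

\begin{prop}\label{prop:increment}
Let $\phi$ be admissible, let $1\leq d\leq t+1$, and suppose that $\sum_{\rank X=d}|\hat\phi(X)|^2\gtrsim N^d$. Then there is a cell of order at most $d$ on which the average of $\phi$ is $\gtrsim N^d$.
\end{prop}

\begin{proof}
Put
$$\rho=\frac{\sum_{\rank X=d}|\hat\phi(X)|^2}{2\sum_{\rank X=d}|\hat\phi(X)|},\qquad S=\{X:\ \rank X=d,\ |\hat\phi(X)|\geq\rho\}.$$
Then $\rho\leq1$, and $\rho\gtrsim1$ by Lemma~\ref{lem:l1}. The matrices outside $S$ contribute at most half of $\sum_{\rank X=d}|\hat\phi(X)|^2$, and each member of $S$ contributes at most $1$. Thus $|S|\gtrsim N^d$.

We next pass to a subset of $S$ whose column and row spaces are well spread outside a common part. Put
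$$\theta=\Big(\frac{\rho}{4Q^{t+1}}\Big)^{d+1},\qquad\lambda=\frac{2Q^d}{\theta},$$
so that $\theta\leq1\leq\lambda\lesssim1$. For $U\leq\F_q^\ell$ and $R\leq\F_q^m$, let
$$S(U,R)=\{X\in S:\ U\leq\col X,\ R\leq\row X\}.$$
Choose $U$ and $R$ to maximise $\lambda^{\dim U+\dim R}|S(U,R)|$, and write $S'=S(U,R)$ and $j=\dim U+\dim R$. As $S'$ is nonempty we have $j\leq2d$, so comparison with $U=R=0$ gives
$$|S'|\geq\lambda^{-2d}|S|\gtrsim N^d.$$
A member of $S'$ is specified by its column space, its row space and a $d\times d$ matrix. Hence $|S'|\leq N^{d-\dim U}N^{d-\dim R}q^{d^2}\lesssim N^{2d-j}$, and so in fact $j\leq d$. Maximality also gives the following property.
\begin{itemize}
\item[$(*)$] A vector outside $U$ lies in $\col X$ for at most $|S'|/\lambda$ matrices $X\in S'$. A vector outside $R$ lies in $\row X$ for at most $|S'|/\lambda$ matrices $X\in S'$.
\end{itemize}
Choose matrices $P_1$ and $P_2$ of full row rank with kernels $U$ and $R$, and write $\tilde X=P_1XP_2^\top$.

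\begin{claim}
At least half of the matrices $X\in S'$ satisfy $\tilde X=0$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $S''=\{X\in S':\tilde X\neq0\}$, and consider a solution of \eqref{eq:relation} in $S''$. Call an index $i$ \emph{old} if $\col X_i$ contains a vector of $\sum_{h<i}\col X_h$ outside $U$, or if $\row X_i$ contains a vector of $\sum_{h<i}\row X_h$ outside $R$. Otherwise call $i$ \emph{new}.

If $i$ is new then, since $\ker P_1=U\leq\col X_i$, the space $P_1(\col X_i)$ meets $\sum_{h<i}P_1(\col X_h)$ trivially. As $\col\tilde X_i\leq P_1(\col X_i)$, the matrices $\tilde X_i$ with $i$ new have linearly independent column spaces. Likewise they have linearly independent row spaces. Their ranks therefore add, and each is nonzero. Since $\sum_i(-1)^i\tilde X_i=0$, we obtain
$$\#\{\text{new }i\}\leq\rank\sum_{i\text{ new}}(-1)^i\tilde X_i=\rank\sum_{i\text{ old}}(-1)^i\tilde X_i\leq d\cdot\#\{\text{old }i\}.$$
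So at least $k/(d+1)$ indices are old.

Given $X_1,\ldots,X_{i-1}$, each of the spaces $\sum_{h<i}\col X_h$ and $\sum_{h<i}\row X_h$ has at most $q^{kd}=Q^d$ elements. By $(*)$, at most $2Q^d|S'|/\lambda=\theta|S'|$ choices of $X_i$ make $i$ old. Summing over the possible sets of old indices gives $T(S'')\leq2^k\theta^{k/(d+1)}|S'|^k$. By Lemma~\ref{lem:energy},
$$\rho|S''|\leq 2Q^{t+1}\theta^{1/(d+1)}|S'|=\rho|S'|/2,$$
which proves the claim.
\end{proof}

The space $L(U,R)$ consists of all matrices of the form $P_1^\top BP_2$. So by \eqref{eq:adjoint}, $\chi_X$ is trivial on $L(U,R)$ exactly when $\tilde X=0$. Let $g(A)$ be the average of $\phi$ over the cell $A+L(U,R)$, which has order $j\leq d$. Then $g=\sum_{\tilde X=0}\hat\phi(X)\chi_X$. As $g\geq0$ and $\E[g]=1$,
$$\max g\geq\E[g^2]=\sum_{\tilde X=0}|\hat\phi(X)|^2\geq\rho^2|S'|/2\gtrsim N^d,$$
as required.
\end{proof}

\section{Spectral estimates}\label{sec:spectral}

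We now show that a shortage of differences of one large rank is witnessed by Fourier coefficients of small rank.

\begin{lem}\label{lem:spectral}
Let $n-2t\leq r\leq\min\{\ell,m\}$, and let $p$ be the proportion of matrices in $\M(\ell,m)$ that have rank $r$. Then $p\gtrsim1$. Moreover, let $A$ and $B$ be independent random matrices with admissible densities $\phi$ and $\psi$, and suppose that $\Pr[\rank(A-B)=r]\leq p/2$. Then for some $1\leq d\leq t+1$,
$$\sum_{\rank X=d}|\hat\phi(X)\hat\psi(X)|\gtrsim N^d.$$
\end{lem}

\begin{proof}
Let $d\leq\min\{\ell,m\}$. There are at least $q^{d(\ell-d)}$ subspaces of dimension $d$ in $\F_q^\ell$, and each is the column space of $\prod_{i=0}^{d-1}(q^m-q^i)$ matrices. Since $\prod_{i\geq1}(1-2^{-i})>\frac14$, at least $\frac14q^{d(\ell+m-d)}$ matrices have rank $d$. In particular, $p\geq\frac14q^{-(\ell-r)(m-r)}\geq\frac14q^{-4t^2}\gtrsim1$.

Let $h$ be the indicator function of the matrices of rank $r$. By \eqref{eq:adjoint}, with $P_1$ and $P_2$ invertible, $\hat h(X)$ depends only on $d=\rank X$. As $\sum_X|\hat h(X)|^2\leq1$, it follows that $|\hat h(X)|\leq2q^{-d(\ell+m-d)/2}$. This bound decreases with $d$ for $d\leq\min\{\ell,m\}$, so
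\begin{equation}\label{eq:eigen}
|\hat h(X)|\lesssim N^{-\min\{\rank X,\ t+2\}}.
\end{equation}
Now
$$\Pr[\rank(A-B)=r]=\sum_X\hat h(X)\overline{\hat\phi(X)}\hat\psi(X),$$
and the term $X=0$ equals $p$. So the moduli of the other terms sum to at least $p/2$. By \eqref{eq:basic} and Cauchy--Schwarz, $\sum_X|\hat\phi(X)\hat\psi(X)|\leq N^{t+1}$. Hence the terms of rank at least $t+2$ contribute $\lesssim N^{-1}$, which is less than $p/4$. Some rank $d$ with $1\leq d\leq t+1$ therefore contributes at least $p/(4t+4)$, and \eqref{eq:eigen} gives the result.
\end{proof}

Together with the $\ell^1$ bound, this yields a mixing lemma in which one of the two sets may be very sparse.

\begin{lem}\label{lem:mixing}
Let $\C$ and $\C'$ be distinct parallel cells of type $(0,t)$ in $\M(n,n)$. Let $A$ be uniform on a subset of $\C$ of measure $\gtrsim1$, and independently let $B$ be uniform on a subset of $\C'$ of measure at least $N^{-t-1}$. Then
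$$\Pr[\rank(A-B)=n-t+1]\gtrsim1.$$
\end{lem}

\begin{proof}
In a suitable basis, $A=(A_0\mid A_1)$ and $B=(B_0\mid B_1)$, where $A_0\neq B_0$ are fixed $n\times t$ matrices. Let $s=\rank(A_0-B_0)$, so that $1\leq s\leq t$. Let $P$ be an $(n-s)\times n$ matrix with kernel $\col(A_0-B_0)$. Then
$$\rank(A-B)=s+\rank(PA_1-PB_1).$$
The maps $A\mapsto PA_1$ and $B\mapsto PB_1$ send the uniform measures on $\C$ and $\C'$ to the uniform measure on $\M(n-s,n-t)$. So $PA_1$ and $PB_1$ have densities $\phi\lesssim1$ and $\psi\leq N^{t+1}$, and both are admissible. For $1\leq d\leq t+1$, Cauchy--Schwarz, \eqref{eq:basic} and Lemma~\ref{lem:l1} give
$$\sum_{\rank X=d}|\hat\phi(X)\hat\psi(X)|\leq(\max\phi)^{1/2}\Big(\sum_{\rank X=d}|\hat\psi(X)|\Big)^{1/2}\lesssim N^{d/2}.$$
Thus the last conclusion of Lemma~\ref{lem:spectral} fails for every $d$. The number $r=n-t+1-s$ satisfies $n-2t\leq r\leq\min\{n-s,n-t\}$, so that lemma gives $\Pr[\rank(PA_1-PB_1)=r]>p/2\gtrsim1$.
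\end{proof}

\section{Proof of Theorem \ref{thm:stability}}

Suppose that $\f$ has measure $\alpha\geq N^{-t-1}$ in a cell $\C$ of type $(a,b)$, where $a,b\leq t-1$. Identify $\C$ with $\M(n-a,n-b)$, and let $\phi=\alpha^{-1}1_{\f\cap\C}$, an admissible function. No two members of $\f\cap\C$ differ by a matrix of rank $r=n-t+1$, and $r\leq\min\{n-a,n-b\}$. So we may apply Lemma~\ref{lem:spectral} with $\psi=\phi$, and then Proposition~\ref{prop:increment}. We obtain an integer $d\geq1$ and a cell of order at most $a+b+d$ in which $\f$ has measure $\gtrsim N^d\alpha$. The implied constant depends only on $t$.

Start with the cell $\M(n,n)$, in which $\f$ has measure at least $Q^{-1}N^{-t}\geq N^{-t-1}$, and repeat this step for as long as $a,b\leq t-1$. Each step multiplies the measure by at least $N^{1/2}$, so the process ends after at most $2t+2$ steps. Let $\C$ be the last cell, let $(a,b)$ be its type, and let $D$ be the sum of the integers $d$ that occurred. Then
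$$D\geq a+b\geq\max\{a,b\}\geq t,$$
and $\f$ has measure $\gtrsim N^{D-t}$ in $\C$. A measure is at most $1$, so $D=t$. Therefore $\C$ has type $(0,t)$ or $(t,0)$, and $\f$ has measure $\gtrsim1$ in $\C$.

Transposition preserves rank, so we may assume that the type is $(0,t)$. The $N^t$ cells parallel to $\C$ partition $\M(n,n)$. By Lemma~\ref{lem:mixing}, $\f$ has measure less than $N^{-t-1}$ in each of them other than $\C$. Hence $|\f\setminus\C|\leq|\C|/N$. \qed

\section{The extremal families}

It remains to show that a single member of $\f$ outside the star costs more than can be gained there. This is a second application of Lemma~\ref{lem:mixing}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $V=\F_q^n$ and $G=\GL(V)$, and put
$$M=\prod_{i=1}^{n-t}(q^n-q^{i+t-1})>\tfrac14q^{n(n-t)}.$$
Suppose that $|\f|\geq M$. Theorem~\ref{thm:stability} provides a $t$-star $\C$ with $|\f\setminus\C|\leq|\C|/N<4M/N$. Passing to duals amounts to transposing, so we may assume that $\C$ is a coset of $L(0,R)$, where $\dim R=t$. Let $H$ be the subgroup of $G$ that fixes $R$ pointwise, so that $|H|=M$. Choose $A\in\f\cap\C$. Then $G\cap\C=AH$.

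Suppose that there exists $B\in\f\setminus\C$. The cosets $AH$ and $BH$ lie in distinct parallel cells, in which they have measure greater than $\frac14$. Let $h_1$ and $h_2$ be independent and uniform in $H$. By Lemma~\ref{lem:mixing}, with probability $\delta\gtrsim1$ we have
$$n-t+1=\rank(Ah_1-Bh_2)=\rank(Ah_1h_2^{-1}-B).$$
But $Ah_1h_2^{-1}$ is uniform in $AH$. So $\delta M$ elements of $AH$ differ from $B$ by a matrix of rank $n-t+1$, and none of these can belong to $\f$. It follows that
$$|\f|\leq(1-\delta)M+4M/N<M,$$
a contradiction. Hence $\f\subset AH$. This shows that $|\f|=M$ and that all members of $\f$ agree on $R$, which proves both assertions.
\end{proof}

The version for the special linear group, also stated in \cite{ekl}, needs no further work.

\begin{theorem}
Theorem \ref{thm:main} remains true if $\GL(V)$ is replaced by $\SL(V)$ and the bound is divided by $q-1$.
\end{theorem}

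\begin{proof}
Repeat the last proof with $G=\SL(V)$ and with $M/(q-1)$ in place of $M$. The constant $4$ becomes $4(q-1)\leq q^3$, so Theorem~\ref{thm:stability} and Lemma~\ref{lem:mixing} still apply, and the final inequality still holds.
\end{proof}

\end{document}
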